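# A short proof of the quantum Landau limit of the Uehling–Uhlenbeck operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gualdani, Pavlović, Toyota and Wynter proved that the quantum Boltzmann operator converges, with a rate, to the quantum Landau operator in the weak-coupling limit. We give a short, self-contained proof. In Carleman coordinates the two operators are integrals against the same measure, and one first-order estimate compares their integrands. The proof uses one derivative fewer on both the density and the test function, and a weaker assumption on the potential.

## 1. Statement and background

Let $V\in L^2(\mathbb R^3)$ be real and radial, and regard its Fourier transform $\hat V$ as a real function of the radius. Set

$$
I_s=\int_0^\infty r^s\hat V(r)^2\,dr,\qquad B=\frac{I_3}{8\pi},\qquad K(z)=\frac1{|z|}\Big(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\Big).
$$

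Fix $\varepsilon>0$, $\alpha\ge0$, and $\theta=1$ (bosons) or $\theta=-1$ (fermions). Write

$$
a=\theta\alpha,\qquad V_x=\hat V(|x|/\varepsilon),\qquad u=v-v_1,\qquad \langle v\rangle=(1+|v|^2)^{1/2}.
$$

For $\omega\in S^2$, let $v'=v-(\omega\cdot u)\omega$ and $v_1'=v_1+(\omega\cdot u)\omega$. As usual, $f,f_1,f',f_1'$ are the values of $f$ at $v,v_1,v',v_1'$, and likewise for $\psi$. Put

$$
p=v'-v,\qquad q=v_1'-v,\qquad\text{so that}\qquad |p|=|\omega\cdot u|,\quad |q|=\sqrt{|u|^2-(\omega\cdot u)^2}.
$$

As in [6], the quantum Boltzmann and quantum Landau operators are defined by their weak forms:

$$
\langle Q_B^{\alpha,\varepsilon}(f),\psi\rangle=\frac1{4\pi^2\varepsilon^4}\iint\!\int_{\omega\cdot u\le0}|\omega\cdot u|\,V_p(V_p+\theta V_q)\,(\psi'-\psi)\,ff_1(1+af'+af_1')\,d\omega\,dv_1\,dv, \tag{1}
$$

$$
\langle Q_L^{\alpha}(f),\psi\rangle=B\iint\Big[\operatorname{Tr}\big(K(u)\nabla^2\psi(v)\big)-\frac{2u}{|u|^3}\cdot\big(\nabla\psi(v)-\nabla\psi(v_1)\big)\Big]ff_1(1+af_1)\,dv_1\,dv. \tag{2}
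$$

Section 3.1 checks that the strong forms give the same quantities. Fix $N>3$ and write $\|f\|_{(j)}=\|\langle v\rangle^Nf\|_{W^{j,\infty}}$.

**Theorem A** (Gualdani–Pavlović–Toyota–Wynter [6, Theorem 1.1]). *Let $\eta\in(0,1)$, $M:=I_1+I_{5+2\eta}<\infty$, $\alpha_0\ge0$, $\psi\in W^{3,\infty}$ and $\|f\|_{(2)}<\infty$. Then*

$$
|\langle Q_B^{\alpha,\varepsilon}(f)-Q_L^{\alpha_0}(f),\psi\rangle|\le C_{N,\eta}\,(\varepsilon^\eta+|\alpha-\alpha_0|)\,M\,(1+\alpha_0+\alpha)\,\|\psi\|_{W^{3,\infty}}\big(\|f\|_{(1)}^2+\|f\|_{(2)}^3\big).
$$

*In particular, the left side tends to $0$ when $\varepsilon\to0$ and $\alpha=\alpha(\varepsilon)\to\alpha_0$.*

We prove the following stronger statement.

**Theorem 1.** *Let $\eta\in[0,1]$, $I_1+I_{3+\eta}<\infty$, $\psi\in W^{2,\infty}$ and $\|f\|_{(1)}<\infty$. Then, for all $\varepsilon>0$ and $\alpha,\alpha_0\ge0$,*

$$
|\langle Q_B^{\alpha,\varepsilon}(f)-Q_L^{\alpha_0}(f),\psi\rangle|\le C_N\|\psi\|_{W^{2,\infty}}\Big[\varepsilon^\eta I_{3+\eta}\big(\|f\|_{(1)}^2+\alpha\|f\|_{(1)}^3\big)+|\alpha-\alpha_0|\,I_3\,\|f\|_{(1)}^3\Big]. \tag{3}
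$$

Theorem A follows at once, because $I_s\le M$ for $1\le s\le5+2\eta$, $\|f\|_{(1)}\le\|f\|_{(2)}$, and $\|\psi\|_{W^{2,\infty}}\le\|\psi\|_{W^{3,\infty}}$.

### Previous work

Danielewicz [3] derived the quantum Landau operator formally. When $\alpha$ is of order $\varepsilon^3$, the cubic term disappears in the limit. In that regime:

- Benedetto and Pulvirenti [1] proved convergence of the operators.
- He, Lu and Pulvirenti [7] proved weak convergence of isotropic solutions, up to subsequences.
- He, Lu, Pulvirenti and Zhou [8] obtained the rate $\varepsilon^\eta$, $0<\eta\le1$, for smooth solutions. Their assumptions include $I_{3+\eta}<\infty$ and a similar condition on $\hat V'$.

Duong and He [4, 5] derive Landau-type equations from wave kinetic and quantum Boltzmann equations in a different scaling, the small-angle limit.

To my knowledge, the only previous proof of Theorem A is the one in [6]. It splits the operator into four parts and Taylor expands two of them into nine terms. It treats these with asymptotics of hemisphere integrals, the Hardy–Littlewood–Sobolev inequality and four limit lemmas, and then recombines the limits. The other two parts need a further expansion and another angular lemma.

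### What is new

Theorem 1 and the proof below are new. The proof is shorter for three reasons.

1. At fixed $q$, the momentum transfer $p$ ranges over a whole plane. The Landau matrix therefore appears exactly for every $\varepsilon$, and no angular asymptotics are needed.
2. The Boltzmann integrand, including its cubic terms, is an exact finite-difference version of the Landau integrand. One first-order estimate compares them.
3. The exchange term $V_pV_q$ reduces to the same error integral by symmetry and the inequality $2xy\le x^2+y^2$.

The tools are classical. The coordinates are Carleman's [2]; see [11] for their numerical use with quantum statistics. Formula (5) for the Landau matrix is standard [9]. Writing collision differences as exact integrals of gradients is in the spirit of Villani [10]. No result from these papers, or from [6], is assumed.

## 2. Proof of Theorem 1

Constants in $\lesssim$ depend only on $N$.

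### Elementary facts

Let $d\mu=\delta(p\cdot q)\,dp\,dq$ be the measure on orthogonal pairs in $\mathbb R^3\times\mathbb R^3$ given by

$$
\int g\,d\mu=\int_{\mathbb R^3}\frac{dp}{|p|}\int_{p^\perp}g\,dq=\int_{\mathbb R^3}\frac{dq}{|q|}\int_{q^\perp}g\,dp, \tag{4}
$$

where the inner integrals use planar Lebesgue measure. The two expressions agree because, for continuous $g$ compactly supported in $\{p\ne0,\ q\ne0\}$, both equal $\lim_{h\downarrow0}\frac1{2h}\iint_{|p\cdot q|<h}g\,dp\,dq$. Thus $\mu$ is invariant under $p\leftrightarrow q$, under $p\mapsto-p$, and under $q\mapsto-q$.

Polar coordinates in the plane $q^\perp$ give

$$
\frac1{|q|}\int_{q^\perp}V_p^2\;p\otimes p\,dp=\pi\varepsilon^4I_3\,K(q)=8\pi^2\varepsilon^4B\,K(q), \tag{5}
$$

and, for $b\ge0$ and $0\le c\le1$,

$$
\int V_p^2\,\frac{|p|^b}{|q|^c}\,\langle q\rangle^{-N}d\mu=2\pi\varepsilon^{b+2}I_{b+1}\int_{\mathbb R^3}\frac{\langle q\rangle^{-N}}{|q|^{1+c}}\,dq\lesssim\varepsilon^{b+2}I_{b+1}. \tag{6}
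$$

Since one of $|v|$ and $|v+x|$ is at least $|x|/2$, and $N>3$,

$$
\int_{\mathbb R^3}\langle v\rangle^{-N}\langle v+x\rangle^{-N}dv\lesssim\langle x\rangle^{-N}. \tag{7}
$$

Finally, the product rule gives $|f(v)|+|\nabla f(v)|\lesssim\|f\|_{(1)}\langle v\rangle^{-N}$.

For given $p$ and $q$, we use the notation

$$
w=v+q,\qquad \varphi(x)=\psi(x+q)-\psi(x),\qquad m_p(x)=f(x)\big(1+af(x+p)\big),
$$

$$
\Delta_pg(x)=g(x+p)-g(x),\qquad D_pg=p\cdot\nabla g.
$$

### Step 1. The Boltzmann operator

The four velocities form a rectangle:

$$
v'=v+p,\qquad v_1'=v+q,\qquad v_1=v+p+q,\qquad p\perp q.
$$

For fixed $v$ and $\omega$, the half-space $\omega\cdot u\le0$ is parametrized by $v_1=v+r\omega+q$, with $r=|\omega\cdot u|\ge0$ and $q\in\omega^\perp$. Since $p=r\omega$,

$$
|\omega\cdot u|\,dv_1\,d\omega=r\,dr\,d\omega\,dq=d\mu(p,q).
$$

The integral (1) converges absolutely. Indeed, $|V_p(V_p+\theta V_q)|\le2(V_p^2+V_q^2)$, and by (7), $\int|ff_1|\,dv$ is at most a constant times $\langle p+q\rangle^{-N}\le\min(\langle p\rangle^{-N},\langle q\rangle^{-N})$. Now use the symmetry of $\mu$ and (6) with $b=c=0$.

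The map $(v,p,q)\mapsto(v+p,-p,q)$ exchanges primed and unprimed velocities. The map $(v,p,q)\mapsto(v+p+q,-p,-q)$ exchanges the two particles. Both preserve $V_p$, $V_q$ and $dv\,d\mu$. Averaging (1) over these symmetries gives

$$
\langle Q_B^{\alpha,\varepsilon}(f),\psi\rangle=\frac1{16\pi^2\varepsilon^4}\int\big(V_p^2+\theta V_pV_q\big)\,\Phi\,d\mu, \tag{8}
$$

where

$$
\Phi(p,q)=\int(\psi+\psi_1-\psi'-\psi_1')\,F\,dv,\qquad F=f'f_1'(1+af+af_1)-ff_1(1+af'+af_1').
$$

Exchanging $p$ and $q$ only exchanges $v'$ and $v_1'$, so $\Phi(p,q)=\Phi(q,p)$.

We have $\psi+\psi_1-\psi'-\psi_1'=\Delta_p\varphi(v)$, and multiplying out shows that

$$
F=f_1'(1+af_1)\,(f'-f)-f(1+af')\,(f_1-f_1').
$$

Therefore

$$
\Phi(p,q)=\int\Delta_p\varphi(v)\,\big[m_p(w)\,\Delta_pf(v)-m_p(v)\,\Delta_pf(w)\big]\,dv. \tag{9}
$$

### Step 2. The Landau operator

In (2), rename $v_1$ as $w$. The matrix $K$ belongs to $W^{1,1}_{\rm loc}$ and $\operatorname{div}K(z)=-2z/|z|^3$. Hence the bracket in (2) equals

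$$
\operatorname{div}_v\big[K(v-w)\big(\nabla\psi(v)-\nabla\psi(w)\big)\big].
$$

Integrate by parts in $v$ and symmetrize in $(v,w)$:

$$
\langle Q_L^\alpha(f),\psi\rangle=\frac B2\iint\big(\nabla\psi(w)-\nabla\psi(v)\big)\cdot K(w-v)\big[m_0(w)\nabla f(v)-m_0(v)\nabla f(w)\big]\,dv\,dw. \tag{10}
$$

Set $w=v+q$ and substitute (5) for $BK(q)$. The resulting integral converges absolutely by (7) and (6), and we obtain

$$
\langle Q_L^\alpha(f),\psi\rangle=\frac1{16\pi^2\varepsilon^4}\int V_p^2\,\Phi_0\,d\mu, \tag{11}
$$

where

$$
\Phi_0(p,q)=\int D_p\varphi(v)\,\big[m_0(w)\,D_pf(v)-m_0(v)\,D_pf(w)\big]\,dv. \tag{12}
$$

### Step 3. Comparing (9) and (12)

Let $A=\|\psi\|_{W^{2,\infty}}\|f\|_{(1)}^2\big(1+\alpha\|f\|_{(1)}\big)$.

**Lemma.** *For $p\perp q$,*

$$
|\Phi|+|\Phi_0|\lesssim A|p|^2\langle q\rangle^{-N},\qquad|\Phi-\Phi_0|\lesssim A|p|^3\langle q\rangle^{-N}.
$$

*Proof.* In (9), write

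$$
\Delta_p\varphi=\int_0^1D_p\varphi(\cdot+sp)\,ds,\qquad\Delta_pf=\int_0^1D_pf(\cdot+tp)\,dt,
$$

and translate $v\mapsto v-tp$, which also sends $w$ to $w-tp$. This gives $\Phi=\int_0^1\!\int_0^1H_{s,t}(1)\,ds\,dt$, where for $0\le\lambda\le1$ we define

$$
H_{s,t}(\lambda)=\int D_p\varphi\big(v+\lambda(s-t)p\big)\,\big[n_\lambda(w)\,D_pf(v)-n_\lambda(v)\,D_pf(w)\big]\,dv,
$$

$$
n_\lambda(x)=f(x-\lambda tp)\,\big(1+af(x+\lambda(1-t)p)\big).
$$

Also $H_{s,t}(0)=\Phi_0$. So it suffices to bound $H_{s,t}$ and its derivative in $\lambda$.

The factors in the integrand satisfy

$$
|D_p\varphi|\lesssim|p|\,\|\psi\|_{W^{2,\infty}},\qquad|D_pf(x)|\lesssim|p|\,\|f\|_{(1)}\langle x\rangle^{-N},
$$

$$
|n_\lambda(x)|\lesssim\|f\|_{(1)}\big(1+\alpha\|f\|_{(1)}\big)\langle x-\lambda tp\rangle^{-N}.
$$

By (7) and $p\perp q$,

$$
|H_{s,t}(\lambda)|\lesssim A|p|^2\big(\langle q-\lambda tp\rangle^{-N}+\langle q+\lambda tp\rangle^{-N}\big)\lesssim A|p|^2\langle q\rangle^{-N}.
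$$

The factors $D_pf$ do not depend on $\lambda$. The other factors are Lipschitz in $\lambda$, and for almost every $(v,\lambda)$ their $\lambda$-derivatives obey the bounds above multiplied by $|p|$. Hence $H_{s,t}$ is Lipschitz, with $|H_{s,t}'|\lesssim A|p|^3\langle q\rangle^{-N}$. Integrating over $\lambda,s,t\in[0,1]$ finishes the proof. ∎

### Step 4. Conclusion

Since $\min(|p|^2,|p|^3)\le|p|^{2+\eta}$, the lemma gives $|\Phi-\Phi_0|\lesssim A|p|^{2+\eta}\langle q\rangle^{-N}$.

For the exchange term in (8), use

$$
|V_pV_q|\le\frac12\,\frac{|p|^\eta}{|q|^\eta}\,V_p^2+\frac12\,\frac{|q|^\eta}{|p|^\eta}\,V_q^2.
$$

The two summands have the same integral against the symmetric measure $|\Phi|\,d\mu$. Subtracting (11) from (8) therefore gives

$$
|\langle Q_B^{\alpha,\varepsilon}(f)-Q_L^\alpha(f),\psi\rangle|\le\frac1{16\pi^2\varepsilon^4}\int V_p^2\Big(|\Phi-\Phi_0|+\frac{|p|^\eta}{|q|^\eta}\,|\Phi|\Big)\,d\mu. \tag{13}
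$$

By the lemma and (6), the right side is

$$
\lesssim\frac A{\varepsilon^4}\int V_p^2\,|p|^{2+\eta}\big(1+|q|^{-\eta}\big)\langle q\rangle^{-N}d\mu\lesssim A\,\varepsilon^\eta I_{3+\eta}.
$$

It remains to replace $\alpha$ by $\alpha_0$ in the Landau operator. The bracket in (2) is $O(\|\psi\|_{W^{2,\infty}}/|u|)$, so (7) yields

$$
|\langle Q_L^\alpha(f)-Q_L^{\alpha_0}(f),\psi\rangle|\lesssim|\alpha-\alpha_0|\,I_3\,\|\psi\|_{W^{2,\infty}}\|f\|_{(1)}^3\int_{\mathbb R^3}\frac{\langle u\rangle^{-N}}{|u|}\,du.
$$

The last integral is finite. Adding the two estimates proves Theorem 1, and with it Theorem A. ∎

## 3. Two complements

Neither is needed for the proof above.

### 3.1. The strong forms

The strong form of the Boltzmann operator in [6] is

$$
Q_B^{\alpha,\varepsilon}(f)(v)=\frac1{8\pi^2\varepsilon^2}\iint\big[\hat V(|k|)+\theta\hat V(|k+u/\varepsilon|)\big]^2\,\delta(\varepsilon|k|^2+k\cdot u)\,F\,dk\,dv_1,
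$$

with $v'=v+\varepsilon k$ and $v_1'=v_1-\varepsilon k$. Here $F=f'f_1'(1+af)(1+af_1)-ff_1(1+af')(1+af_1')$, which is the $F$ of Step 1 because the quartic terms cancel.

Put $p=\varepsilon k$ and $q=v_1-v-p$. Then $k+u/\varepsilon=-q/\varepsilon$ and $\varepsilon|k|^2+k\cdot u=-p\cdot q/\varepsilon$, so

$$
Q_B^{\alpha,\varepsilon}(f)(v)=\frac1{8\pi^2\varepsilon^4}\int(V_p+\theta V_q)^2F\,d\mu.
$$

Testing against $\psi$, averaging as in Step 1, and using the symmetry of $\Phi$ gives (8).

The strong form of the Landau operator is

$$
Q_L^\alpha(f)(v)=B\operatorname{div}_v\int K(v-w)\big[m_0(w)\nabla f(v)-m_0(v)\nabla f(w)\big]\,dw.
$$

Testing against $\psi$ and symmetrizing in $(v,w)$ gives (10). So the proof applies equally to the strong definitions.

### 3.2. The hypotheses of Theorem A give the rate $\varepsilon^2$

**Proposition 2.** *If $I_1+I_5<\infty$, $\psi\in W^{2,\infty}$ and $\|f\|_{(2)}<\infty$, then (3) holds with $\eta=2$ and with $\|f\|_{(2)}$ in place of $\|f\|_{(1)}$.*

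*Proof.* Define $A$ as before, now with $\|f\|_{(2)}$. Fix $p\perp q$ and let $g(\tau)=\Phi(\tau p,q)$. The first symmetry of Step 1 shows that $g$ is even. The lemma gives $g(\tau)=\tau^2\Phi_0(p,q)+O(|\tau|^3)$.

Multiplying out the definition of $\Phi$ expresses $g$ as a sum of twelve terms $\pm\int X(v)Y(v+\tau p)\,dv$. Here $X$ and $Y$ are products of factors taken from $a$, $\varphi$, $f$ and $f(\cdot+q)$. In each term, one of $X,Y$ contains $f$ and the other contains $f(\cdot+q)$.

Both $X$ and $Y$ belong to $H^2(\mathbb R^3)$. So each term is $C^4$ in $\tau$, with fourth derivative

$$
\pm\int D_p^2X(v)\,D_p^2Y(v+\tau p)\,dv.
$$

By (7) and $p\perp q$, we get $|g^{(4)}|\lesssim A|p|^4\langle q\rangle^{-N}$. Since $g$ is even, Taylor's formula gives

$$
|\Phi-\Phi_0|\lesssim A|p|^4\langle q\rangle^{-N}.
$$

Moreover $|D_p\varphi|\lesssim|p||q|\,\|\psi\|_{W^{2,\infty}}$, so the proof of the lemma also gives $|\Phi|\lesssim A|p|^2|q|\langle q\rangle^{-N}$.

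The derivation of (13) is valid for $\eta=2$. By these two bounds and (6), its right side is

$$
\lesssim\frac A{\varepsilon^4}\int V_p^2\,|p|^4\big(1+|q|^{-1}\big)\langle q\rangle^{-N}d\mu\lesssim A\,\varepsilon^2I_5.
$$

The passage from $\alpha$ to $\alpha_0$ is unchanged. ∎
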